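\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Equivariant isotopy of slice disks for strongly negative amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Chen asked whether a strongly negative amphichiral knot can bound equivariant slice disks which are isotopic but not equivariantly isotopic. We show that it can. One smooth isotopy class may contain arbitrarily many equivariant classes, and these may remain distinct after equivariant local knotting. In contrast, we prove that equivariant disks with infinite cyclic knot group are topologically unique, which rules out the candidates proposed by Boyle and Chen. As an application, we find equivariant disks which are equivariantly topologically isotopic but not smoothly isotopic.
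\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be the involution $(x_1,x_2,x_3,x_4)\mapsto(x_1,-x_2,-x_3,-x_4)$ of $B^4$. A smooth oriented knot $K\subset S^3$ is \emph{strongly negative amphichiral} if it is $\sigma$-invariant and passes through both fixed points in $S^3$. An \emph{equivariant slice disk} for $K$ is a smooth, properly embedded, $\sigma$-invariant disk with boundary $K$. This paper concerns the uniqueness of such disks.

\begin{definition}
Two equivariant slice disks for $K$ are \emph{equivariantly homeomorphic} if a homeomorphism of $B^4$ commuting with $\sigma$ takes one to the other. They are \emph{equivariantly isotopic} if this homeomorphism can be joined to the identity through homeomorphisms which commute with $\sigma$ and fix $S^3$ pointwise.
\end{definition}

Earlier work has focused on existence. Boyle and Issa \cite{BI} gave obstructions, and found equivariant ribbon disks for $8_9$ and several other knots. Boyle and Chen \cite{BC} showed that a trivial Alexander polynomial guarantees an equivariant topological disk for some extension of the symmetry, and Boyle, Chen and Conway \cite{BCC} showed that the linear extension suffices. The uniqueness problem was raised in \cite{BC}.

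\begin{question}[{\cite[Question 1.5]{BC}}]\label{q}
Can a strongly negative amphichiral knot bound two equivariant slice disks which are isotopic, but not equivariantly isotopic?
\end{question}

Our first theorem gives a positive answer in both the smooth and the topological category, for every knot which bounds an equivariant slice disk. By an \emph{equivariant stabilization} of a surface we mean the addition of two disjoint orientation-preserving 1-handles which are exchanged by $\sigma$.

\begin{theorem}\label{thm:many}
Suppose that $K$ bounds an equivariant slice disk, and let $n\geq2$. Then $K$ bounds $n$ equivariant slice disks which are all smoothly isotopic rel boundary, but no two of which are equivariantly homeomorphic. Moreover, no two become equivariantly isotopic after fewer than $n$ equivariant stabilizations of each.
\end{theorem}

These disks are built by \emph{equivariant local knotting}, that is, by connected sum with a symmetric 2-knot at a fixed point. It is common to regard locally knotted disks as equivalent to the original; see \cite{JZ} and \cite{MP}. The answer to Question \ref{q} is still positive from this point of view. Recall that a slice disk $D$ is \emph{homotopy ribbon} if $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus D)$ is onto.

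\begin{theorem}\label{thm:local}
Suppose that $\Delta_K\neq1$ and that $K$ bounds an equivariant slice disk which is homotopy ribbon. Then for every $n$, the knot $K$ bounds $n$ equivariant slice disks which are all smoothly isotopic rel boundary, but no two of which become equivariantly isotopic after equivariant local knotting of each.
\end{theorem}

For example, Theorem \ref{thm:local} applies to $8_9$. Both theorems come from a lift of $\sigma$ to the infinite cyclic cover whose square generates the deck group. An isotopy must respect the deck transformation, but it need not respect this square root.

Boyle and Chen had different examples in mind. Their construction of a disk with group $\Z$ involves a choice between two invariant meridians, and they suspected that the two resulting disks are inequivalent. We show that no choice in the construction matters, by proving an equivariant version of the uniqueness theorem of Conway and Powell \cite{CP}. The class of \emph{equivariant $\Z$-disks} (Definition \ref{def:Zdisk}) contains the disks of \cite{BC} and all equivariant slice disks $D$ with $\pi_1(B^4\setminus D)\cong\Z$.

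\begin{theorem}\label{thm:unique}
Let $(\sigma_1,D_1)$ and $(\sigma_2,D_2)$ be equivariant $\Z$-disks for $K$. Then there is a homeomorphism $h$ of $B^4$, fixing $S^3$ pointwise, with $h\sigma_1=\sigma_2h$ and $h(D_1)=D_2$. If $\sigma_1=\sigma_2=\sigma$, then $D_1$ and $D_2$ are equivariantly isotopic.
\end{theorem}

Combining this with examples of Hayden and Sundberg \cite{HS} gives the following.

\begin{corollary}\label{cor:exotic}
There is a strongly negative amphichiral knot with two equivariant slice disks which are equivariantly isotopic through homeomorphisms, but are not smoothly isotopic rel boundary.
\end{corollary}

We do not know whether the disks in Theorem \ref{thm:many} can be chosen to be ribbon, or whether one isotopy class can contain infinitely many equivariant classes. Nor do we know whether smoothly isotopic equivariant disks with group $\Z$ are always related by a smooth equivariant isotopy.

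\section{A square root of the deck transformation}\label{sec:root}

In this section we set up our invariants and compute them for a spun knot. For classical knots the module below goes back to Hartley and Kawauchi \cite{HK}; see also \cite{BC2}.

We also write $\sigma$ for the involution $\mathrm{diag}(1,1,-1,-1,-1)$ of $S^4$. An \emph{equivariant 2-knot} is a smooth, oriented, $\sigma$-invariant 2-sphere in $S^4$ which contains the fixed circle. An equivariant slice disk automatically contains the fixed diameter of $B^4$, since $\sigma$ restricts to a reflection of the disk.

Let $F$ be a strongly negative amphichiral knot, an equivariant 2-knot, or a possibly stabilized equivariant slice disk. Then $\sigma$ acts freely on the exterior $E_F$, and we put
\[
G_F=\pi_1(E_F/\sigma).
\]
At a fixed point, $\sigma$ acts as $-1$ on the normal plane of $F$. Half of an oriented meridian there projects to a loop $s\in G_F$, and $s^2$ is a meridian in the index 2 subgroup $\pi=\pi_1(E_F)$. Thus $G_F/[\pi,\pi]$ is infinite cyclic and generated by $s$, so the commutator subgroup $G_F'$ equals $[\pi,\pi]$. We call the image of an element in $G_F/G_F'\cong\Z$ its \emph{degree}. Conjugation by $s$ makes
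\[
A(F)=G_F'/G_F''
\]
a module over $\Lambda=\Z[s^{\pm1}]$. It is the usual Alexander module, with $t=s^2$. Reversing the orientation of $F$ replaces $s$ by $s^{-1}$.

If $F$ is a surface and $T$ is an equivariant 2-knot, we can form the oriented connected sum $F\#T$ equivariantly at interior fixed points. Van Kampen's theorem gives
\begin{equation}\label{eq:sum}
G_{F\#T}=G_F*_{\langle s\rangle}G_T,\qquad A(F\#T)=A(F)\oplus A(T).
\end{equation}

Put $f_+(s)=s^2-s-1$ and $f_-(s)=s^2+s-1$.

\begin{proposition}\label{prop:spun}
For all $a,b\geq0$ there is an equivariant 2-knot $T_{a,b}$ with
\[
A(T_{a,b})\cong(\Lambda/f_+)^a\oplus(\Lambda/f_-)^b
\]
whose smooth oriented isotopy class depends only on $a+b$.
\end{proposition}

\begin{proof}
The figure eight knot $J$ is strongly negative amphichiral. Removing an invariant ball around one fixed point leaves an arc $\alpha\subset B^3$ which is invariant under $x\mapsto-x$. Let
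\[
T=\partial(\alpha\times D^2)\subset\partial(B^3\times D^2)=S^4
\]
be the spin of $J$. It is an equivariant 2-knot for the involution $(x,y)\mapsto(-x,y)$. The quotient $E_T/\sigma$ is obtained from $(E_J/\sigma)\times S^1$ by attaching the product of a M\"obius band with $D^2$, which kills the $S^1$ factor. Hence $G_T\cong G_J$.

It follows that $A(T)\cong\Z^2$ as a group, and that $s^2$ acts with trace 3. We have $(\operatorname{tr}s)^2=3+2\det s$ and $\det s=\pm1$, so $\det s=-1$ and $\operatorname{tr}s=\pm1$. The characteristic polynomial of $s$ is therefore $f_+$ or $f_-$. These are exchanged, up to units, by $s\mapsto s^{-1}$, so we may orient $T$ to get $f_+$. Since $\Lambda/f_\pm\cong\Z[(1+\sqrt5)/2]$ is a principal ideal domain, $A(T)\cong\Lambda/f_+$, and the reverse $T^r$ has $A(T^r)\cong\Lambda/f_-$.

On the other hand $J$ is invertible, so $\alpha$ is ambiently isotopic to its reverse. Spinning this isotopy shows that $T$ is isotopic to $T^r$. We can now take $T_{a,b}$ to be the equivariant connected sum of $a$ copies of $T$ and $b$ copies of $T^r$.
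\end{proof}

\section{Equivariant satellites of slice disks}\label{sec:satellite}

In this section we tie a 2-knot into a disk along an invariant circle, which is a symmetric form of the satellite construction for knotted spheres (see for example \cite{Kan}). We then prove Theorem \ref{thm:many}.

Let $r$ be a reflection of $B^3$, and let $\sigma$ act on $S^1\times B^3$ by $(z,y)\mapsto(-z,ry)$. An equivariant 2-knot $T$ has an invariant tubular neighborhood $D^2\times S^2$ on which $\sigma$ is given by the same formula. This identifies $\partial E_T$ equivariantly with $S^1\times S^2$, where the factors are oriented as the meridian and as $T$.

\begin{lemma}\label{lem:satellite}
Let $D$ be an equivariant slice disk and let $\xi\in G_D$ have odd degree. There is an equivariant embedding $e\colon S^1\times B^3\to\operatorname{int}E_D$, whose core covers a loop in the conjugacy class of $\xi$, such that for every equivariant 2-knot $T$ the manifold
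\[
\big(B^4\setminus e(S^1\times\operatorname{int}B^3)\big)\cup_{S^1\times S^2}E_T
\]
is equivariantly diffeomorphic to $B^4$ rel boundary.
\end{lemma}

\begin{proof}
We first ignore $D$. Write $S^4=(D^2\times S^2)\cup(S^1\times B^3)$ in the standard equivariant way, and let $B_0\subset D^2\times S^2$ be a small round ball centered at a fixed point. Identifying $S^4\setminus\operatorname{int}B_0$ equivariantly with $B^4$ gives an embedding $e_0\colon S^1\times B^3\to B^4$.

Replacing the image of $e_0$ by $E_T$ produces $S^4\setminus j(\operatorname{int}B_0)$, where $j\colon D^2\times S^2\to S^4$ is the tubular neighborhood of $T$. Rotate along the fixed circle so that $j$ fixes the center of $B_0$. By uniqueness of equivariant tubular neighborhoods \cite[VI.2.6]{Bredon}, $j|_{B_0}$ is then equivariantly ambiently isotopic to an orthogonal map commuting with $\sigma$. It therefore extends to an equivariant diffeomorphism of $S^4$, and $e_0$ has the required gluing property.

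Now represent $\xi$ by an embedded circle in $E_D/\sigma$. The 4-manifold $(\operatorname{int}B^4\setminus\operatorname{Fix}\sigma)/\sigma$ has fundamental group $\Z/2$, and both this circle and the quotient of the core of $e_0$ represent the generator. Homotopic circles in a 4-manifold are related by a compactly supported ambient isotopy. Lift such an isotopy to $B^4$, apply it to $e_0$, and shrink the $B^3$ factor until the image lies in $\operatorname{int}E_D$. This gives $e$.
\end{proof}

Fix $e$, and write $D(\xi,T)$ for the image of $D$ under a diffeomorphism as in Lemma \ref{lem:satellite}. It is an equivariant slice disk for $K$. Removing a circle from a 4-manifold does not change the fundamental group, so
\begin{equation}\label{eq:satellite}
G_{D(\xi,T)}=G_D*_{\Z}G_T,
\end{equation}
where $\xi\in G_D$ is identified with $s\in G_T$. The map from $G_K$ factors through $G_D$.

\begin{lemma}\label{lem:isotopic}
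If $T$ and $T'$ are smoothly isotopic as oriented 2-knots, then $D(\xi,T)$ and $D(\xi,T')$ are smoothly isotopic rel boundary. The same holds for $D\#T$ and $D\#T'$.
\end{lemma}

\begin{proof}
Every orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity, and the oriented normal framing of a 2-knot is unique up to homotopy. Hence there is a diffeomorphism $E_T\to E_{T'}$ which is the identity on $S^1\times S^2$. Extending by the identity gives a diffeomorphism $h$ of $B^4$ rel boundary which takes $D(\xi,T)$ to $D(\xi,T')$.

We can isotope $h$ rel boundary to be the identity on a collar. Conjugating by dilations and translations then moves its support into a small ball disjoint from $D(\xi,T)$. The images of $D(\xi,T)$ under this path of diffeomorphisms form the required isotopy. The last statement holds because connected sum is well defined up to isotopy.
\end{proof}

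The bound on stabilizations in the next proof adapts the generator count of \cite{MP}.

\begin{proof}[Proof of Theorem \ref{thm:many}]
For a possibly stabilized equivariant slice disk $F$, let
\[
d_+(F)=\dim_{\F_5}A(F)/(5,s-3)A(F),\qquad d_-(F)=\dim_{\F_5}A(F)/(5,s-2)A(F).
\]
Since $2\cdot3\equiv1\pmod5$, replacing $s$ by $s^{-1}$ exchanges these numbers. An equivariant homeomorphism therefore preserves the unordered pair $\{d_+,d_-\}$, and an equivariant isotopy preserves each number.

Let $D$ be an equivariant slice disk for $K$, let $N\geq n^2$, and put $D_i=D\#T_{N-in,\,in}$ for $1\leq i\leq n$. These disks are smoothly isotopic rel boundary by Proposition \ref{prop:spun} and Lemma \ref{lem:isotopic}. Modulo 5 we have $f_+(3)=f_-(2)=0$ and $f_+(2)=f_-(3)=1$, so \eqref{eq:sum} gives
\[
d_+(D_i)=d_+(D)+N-in,\qquad d_-(D_i)=d_-(D)+in.
\]
Choose $N$ so large that $d_+(D_i)>d_-(D_i)$ for all $i$. Then the unordered pairs are distinct, and no two of the $D_i$ are equivariantly homeomorphic.

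Adding an orientation-preserving 1-handle to $F$ imposes one relation $[s^2,g]=1$ on $\pi_1(E_F)$. For a pair of handles exchanged by $\sigma$, the two relations are conjugate in $G_F$. An equivariant stabilization thus replaces $A(F)$ by its quotient by a cyclic $\Lambda$-submodule, and lowers $d_-$ by 0 or 1. Since $|d_-(D_i)-d_-(D_j)|\geq n$ for $i\neq j$, at least $n$ stabilizations are needed.
\end{proof}

\begin{example}
Let $D$ be the standard disk for the unknot. Then $D\#T_{2,0}$ and $D\#T_{1,1}$ are smoothly isotopic, while their pairs $(d_+,d_-)$ are $(2,0)$ and $(1,1)$.
\end{example}

\section{An obstruction which survives local knotting}\label{sec:local}

The numbers $d_\pm$ can be equalized by local knotting. To prove Theorem \ref{thm:local} we use a ratio of two counts of homomorphisms, from which the contribution of a local knot cancels.

Let $\Gamma$ be a finite group. For a homomorphism $\beta\colon G_K\to\Gamma$ and an equivariant slice disk $F$, let $N(F,\beta)$ be the number of homomorphisms $G_F\to\Gamma$ which restrict to $\beta$. Let $\beta_0\colon G_K\to\Gamma$ be the homomorphism $x\mapsto\beta(s)^{\deg x}$. Since the degree extends over $G_F$, we have $N(F,\beta_0)\geq1$ and can define
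\[
R(F,\beta)=N(F,\beta)/N(F,\beta_0).
\]
For an equivariant 2-knot $T$ and $g\in\Gamma$, let $n_T(g)\geq1$ be the number of homomorphisms $G_T\to\Gamma$ which send $s$ to $g$.

\begin{proposition}\label{prop:ratio}
The number $R(F,\beta)$ is unchanged by equivariant isotopy and by equivariant local knotting. If $D$ is homotopy ribbon and $\beta$ factors through $G_D$, then
\[
R(D(\xi,T),\beta)=n_T(\beta(\xi))/n_T(\beta_0(\xi)).
\]
\end{proposition}

\begin{proof}
An equivariant isotopy gives an isomorphism of groups which commutes with the maps from $G_K$, so it preserves both counts. By \eqref{eq:sum}, connected sum with $T$ multiplies $N(F,\beta)$ by $n_T(\beta(s))$ and $N(F,\beta_0)$ by $n_T(\beta_0(s))$. These factors are equal.

If $D$ is homotopy ribbon then $G_K\to G_D$ is onto, since its image contains $\pi_1(E_D)$ and $s$. The extensions of $\beta$ and $\beta_0$ to $G_D$ are then unique, and the formula follows from \eqref{eq:satellite}.
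\end{proof}

To find a useful $\beta$, we need a character on which $s$ acts with odd order.

\begin{lemma}\label{lem:character}
Let $D$ be an equivariant slice disk for a knot $K$ with $\Delta_K\neq1$. Then there are an odd $w\geq1$, a prime $p$, and a non-zero homomorphism $\chi\colon A(D)\to\Z/p$ with $\chi\circ s^w=\chi$.
\end{lemma}

\begin{proof}
By duality in the infinite cyclic cover \cite{Milnor}, $A(D)\otimes\Q$ is finite dimensional and the image of $A(K)\otimes\Q$ in it has dimension $\frac12\dim(A(K)\otimes\Q)>0$. Let $\lambda$ be an eigenvalue of $s$ on $A(D)\otimes\Q$. There is a non-zero $\Lambda$-homomorphism $A(D)\to\Q(\lambda)$, whose image $I$ is a finitely generated torsion-free module over $\Z[\lambda^{\pm1}]$.

We claim that $\lambda^w-1$ is a non-unit of $\Z[\lambda^{\pm1}]$ for some odd $w$. If $\lambda$ is a root of unity of order $2^kw$ with $w$ odd, then $\lambda^w$ has order $2^k$, and $\lambda^w-1$ lies in every prime above 2. Otherwise the powers of $\lambda$ are distinct. The claim then follows from the Siegel--Mahler theorem, which says that $x+y=1$ has only finitely many solutions in units of a finitely generated subring of a number field; see \cite{Lang}.

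By Nakayama's lemma, $I/(\lambda^w-1)I$ is non-zero. It is finitely generated over $\Lambda/(s^w-1)$, and hence over $\Z$, so it surjects onto $\Z/p$ for some prime $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $D$ be the given homotopy ribbon disk, and take $w$, $p$ and $\chi$ from Lemma \ref{lem:character}. Let $\phi=(1+\sqrt5)/2$ and $\zeta=e^{2\pi i/p}$. The roots of $f_+$ are $\phi$ and $-\phi^{-1}$, and those of $f_-$ are $-\phi$ and $\phi^{-1}$. Choose a finite residue field $\F$ of $\Z[\phi,\zeta]$ in which distinct elements of the finite set $\{\pm\phi^{\pm1}\zeta^j\}$ remain distinct. All but finitely many residue fields have this property.

Put $u=\phi\zeta^{-1}\in\F$, and define $P\in GL_w(\F)$ by
\[
P(v_0,\dots,v_{w-1})=(v_1,\dots,v_{w-1},uv_0),
\]
so that $P^w=u\cdot\mathrm{Id}$. Let $H$ be the group of diagonal matrices whose diagonal entries are powers of $\zeta$. It is normalized by $P$. Set
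\[
\Gamma_0=H\cdot\langle P\rangle,\qquad\Gamma=\F^w\rtimes\Gamma_0.
\]
The formulas
\[
s\mapsto P,\qquad x\mapsto\mathrm{diag}\big(\zeta^{\chi(x)},\zeta^{\chi(sx)},\dots,\zeta^{\chi(s^{w-1}x)}\big)\quad\text{for }x\in A(D)
\]
define a homomorphism on $G_D/G_D''=A(D)\rtimes\langle s\rangle$, and hence a homomorphism $\beta\colon G_D\to\Gamma_0\subset\Gamma$. Choose $x$ with $\chi(x)=1$, and let $\xi\in G_D$ be a lift of $xs^w$. It has odd degree, and
\[
\beta(\xi)=u\delta,\qquad\beta_0(\xi)=u\cdot\mathrm{Id},
\]
where $\delta\in H$ has some number $m\geq1$ of diagonal entries equal to $\zeta$.

We now compute $n_T(g)$ for $T=T_{a,b}$ and $g\in uH$. Let $\psi\colon G_T\to\Gamma$ send $s$ to $g$. Since $\Gamma_0/H$ is cyclic, the projection of $\psi$ to $\Gamma_0$ takes $G_T'$ into the abelian group $H$. As $g$ commutes with $H$, this restriction factors through $A(T)/(s-1)A(T)$, which vanishes because $f_\pm(1)=\mp1$. Thus $\psi(G_T')\subset\F^w$, and $\psi$ is determined by a $\Lambda$-homomorphism $A(T)\to\F^w$, where $s$ acts on $\F^w$ by $g$. Conversely, each such $\Lambda$-homomorphism defines a $\psi$. Therefore
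\[
n_{T_{a,b}}(g)=|\ker f_+(g)|^a\cdot|\ker f_-(g)|^b.
\]

The diagonal entries of $g$ have the form $u\zeta^j=\phi\zeta^{j-1}$. By the choice of $\F$, such an entry is a root of $f_+$ exactly when $j\equiv1\pmod p$. It is a root of $f_-$ exactly when $p=2$ and $j$ is even. Proposition \ref{prop:ratio} now gives
\[
R(D(\xi,T_{a,b}),\beta)=
\begin{cases}
|\F|^{ma}&\text{if $p$ is odd,}\\
|\F|^{ma+(w-m)b}/|\F|^{wb}=|\F|^{m(a-b)}&\text{if }p=2.
\end{cases}
\]
In either case the disks $D(\xi,T_{a,n-a})$, for $1\leq a\leq n$, have distinct values of $R$. By Proposition \ref{prop:ratio}, no two become equivariantly isotopic after equivariant local knotting. They are all smoothly isotopic rel boundary by Proposition \ref{prop:spun} and Lemma \ref{lem:isotopic}.
\end{proof}

\section{Disks with infinite cyclic group}\label{sec:Z}

In this section we prove Theorem \ref{thm:unique} and Corollary \ref{cor:exotic}. Give $D^2\times\mathbb{R}^2$ the involution $(z,v)\mapsto(\bar z,-v)$, and fix a smooth equivariant tubular neighborhood $\nu\colon S^1\times\mathbb{R}^2\to S^3$ of $K$. Its framing is the Seifert framing, because $\sigma$ reverses the orientation of $S^3$.

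\begin{definition}\label{def:Zdisk}
An \emph{equivariant $\Z$-disk} for $K$ is a pair $(\sigma',D)$, where $\sigma'$ is a locally linear involution of $B^4$ extending $\sigma|_{S^3}$, and $D$ is a disk with $\pi_1(B^4\setminus D)\cong\Z$ which is the zero section of an equivariant topological product neighborhood $D^2\times\mathbb{R}^2\to B^4$ extending $\nu$.
\end{definition}

A smooth equivariant slice disk has such a neighborhood: extend the framing over one half of the disk, and then over the other half by symmetry. So do the disks of \cite{BC}, which are co-cores of 2-handles carrying exactly this involution.

We will use the following results from surgery theory. Let $V$ be a compact non-orientable topological 4-manifold with $\pi_1(V)\cong\Z$. Since $\Z$ is a good group with trivial Whitehead group, there is an exact sequence \cite[Chapter 11]{FQ}
\begin{equation}\label{eq:surgery}
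L_5(\Z[\Z^-])\to\mathcal S(V,\partial V)\to[V/\partial V,G/TOP]\to L_4(\Z[\Z^-]).
\end{equation}
Here $\Z^-$ indicates the non-trivial orientation character. The set $\mathcal S(V,\partial V)$ consists of homotopy equivalences from 4-manifolds to $V$ which are homeomorphisms on the boundary, up to homeomorphism and homotopy rel boundary. By \cite[Section 13A]{Wall}, $L_5(\Z[\Z^-])=0$, and $L_4(\Z[\Z^-])\cong\Z/2$ is generated by the $E_8$ form. The latter fact is also used for the existence theorem in \cite{BC}.

\begin{lemma}\label{lem:structure}
If $V$ is homotopy equivalent to a circle, then $\mathcal S(V,\partial V)$ has one element.
\end{lemma}

\begin{proof}
The 4-type of $G/TOP$ is $K(\Z/2,2)\times K(\Z,4)$. By Poincar\'e duality,
\[
H^2(V,\partial V;\Z/2)\cong H_2(V;\Z/2)=0,
\]
and $H^4(V,\partial V;\Z)\cong\Z/2$ since $V$ is non-orientable. Hence $[V/\partial V,G/TOP]$ has two elements. Connected sum with the $E_8$ manifold gives a normal map $V\#E_8\to V$ with non-zero surgery obstruction, so the last map in \eqref{eq:surgery} is injective. The lemma follows since $L_5(\Z[\Z^-])=0$.
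\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $E_i$ be the complement of $D^2\times\operatorname{int}D^2$ in $B^4$, using the product neighborhood of $D_i$. The fixed set of $\sigma_i$ is connected by Smith theory, and it has a diameter of $D_i$ as a component. Thus $\sigma_i$ acts freely on $E_i$, and $V_i=E_i/\sigma_i$ is a non-orientable 4-manifold. The product neighborhoods identify both $\partial V_1$ and $\partial V_2$ with the same quotient $Q$ of the 0-surgery on $K$.

As in Section \ref{sec:root}, $\pi_1(V_i)$ is infinite cyclic and generated by $s$, and the map $\pi_1(Q)\to\pi_1(V_i)$ is the degree. The exterior of a slice disk with group $\Z$ is aspherical \cite{CP}, so each $V_i$ is a $K(\Z,1)$. The identity of $Q$ therefore extends to a homotopy equivalence $V_1\to V_2$, and by Lemma \ref{lem:structure} it extends to a homeomorphism. Lift this to an equivariant homeomorphism $E_1\to E_2$ which is the identity on the boundary, and extend by the identity of $D^2\times D^2$. The result is $h$.

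If $\sigma_1=\sigma_2=\sigma$, apply the Alexander trick. Let $h_0$ be the identity, and for $0<\tau\leq1$ let $h_\tau(x)=\tau h(x/\tau)$ if $|x|\leq\tau$ and $h_\tau(x)=x$ otherwise. Since $\sigma$ is linear, each $h_\tau$ commutes with $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
Hayden and Sundberg \cite{HS} give a knot $J$ with two smooth slice disks $F_1$ and $F_2$, both with group $\Z$, whose maps on Khovanov homology differ even up to sign. Start with the standard equivariant disk for the unknot. Take its boundary connected sum with $F_i$ at a point which is not fixed, and with $\sigma F_i$ at the image of that point. This gives equivariant slice disks $D_1$ and $D_2$ for $K=J\#\sigma J$. Both have group $\Z$, so they are equivariantly isotopic by Theorem \ref{thm:unique}.

Let $C$ be the concordance from $K$ to $J$ obtained by slicing the summand $\sigma J$ with $\sigma F_1$. Then $D_i\cup C$ is the connected sum of $F_i$ with a 2-knot. Up to sign, the map on Khovanov homology is invariant under smooth isotopy rel boundary and under connected sum with 2-knots; see \cite{SS}. A smooth isotopy from $D_1$ to $D_2$ would thus force $F_1$ and $F_2$ to induce the same map up to sign, which is a contradiction.
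\end{proof}

\end{document}
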